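\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\erfc}{erfc}
\newcommand{\F}{\mathcal{F}}

\title{DAMPE Excess in a Leptophilic $Z'$ Model: Sharp Halo-Independent Bounds and a Gamma-Ray Faint Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Leptophilic $Z'$ models explain the DAMPE electron-positron peak by annihilation in a nearby subhalo, and their consistency with gamma-ray data has been tested profile by profile. We treat all dark matter distributions at once, for uniform diffusion with any ratio $\epsilon=D_\perp/D_\parallel\le1$. We find necessary and sufficient conditions for an electron spectrum and an all-sky prompt photon flux to come from the same distribution, and optimal bounds for binned data. With standard propagation parameters, any halo of $1.5$ TeV dark matter that produces the DAMPE peak by direct annihilation to leptons sends us at least $4\times10^{-11}\epsilon$ photons cm$^{-2}$s$^{-1}$ above $50$ GeV. We then give an explicit solution with $\epsilon=0.01$: thermal Dirac dark matter in a $2\times10^4M_\odot$ subhalo on the local magnetic field line. It respects the LEP, LZ, Planck, Fermi-LAT and local dynamical limits. In prompt photons it is about thirty times fainter than any solution with isotropic diffusion can be.}

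\begin{document}
\maketitle

\section{Introduction}
A narrow feature in the spectrum of cosmic-ray electrons and positrons would be a clean signal of dark matter (DM). The DArk Matter Particle Explorer (DAMPE) found a high point at $1.4$ TeV \cite{dampe}. Its global significance is only $2.3\sigma$ \cite{fowlie}, and neither CALET \cite{calet} nor H.E.S.S.\ \cite{hess} confirms it. We use the published peak as our target, but our general results apply to any such feature.

Yuan et al.\ \cite{yuan} showed that thermal DM produces the peak if a $10^7$--$10^8M_\odot$ subhalo lies $0.1$--$0.3$ kpc away. Ghorbani and Ghorbani \cite{gg} built a leptophilic $Z'$ model with Dirac DM and reproduced the peak with one such subhalo. Their work is our starting point. A gauged $L_e-L_\mu$ version was given in \cite{duan}, and a black-hole spike was proposed as the source in \cite{chan}. The accompanying photons were studied in \cite{ghosh,belotsky}.

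The closest analysis is that of Coogan, Lehmann and Profumo \cite{coogan}. They scanned NFW, exponential and ultracompact profiles, and found that the viable clumps generically raise the DM density at the Earth. Earlier, Profumo \cite{profumo} argued that a point-like clump giving an observable electron dipole must be a bright gamma-ray source. Both works assume particular profiles and isotropic diffusion. The inverse problem for the injection spectrum in a given halo was solved in \cite{hamaguchi}, and halo shapes were fitted numerically to positron and photon data in \cite{recon}.

Anisotropic diffusion is known to enhance the flux of a magnetically connected source \cite{giacinti}, and Harding \cite{harding} used a magnetic stream from a subhalo to explain a localized excess of TeV cosmic rays. We borrow this idea and determine the largest gain it can give.

In this work we leave the halo arbitrary. We characterize all attainable pairs of electron spectrum and photon flux, and we find the smallest photon flux compatible with a given peak. We then construct a solution within a factor of two of that minimum. It adds no DM at the Earth, and its subhalo is a thousand times lighter than that of \cite{gg}. All numbers come from the displayed formulas, without a scan or a fit.

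Section \ref{mod} fixes the model, and sections \ref{rel} and \ref{lab} check its relic density and laboratory limits. Section \ref{dampe} solves the problem for an arbitrary halo, and section \ref{fermi} derives the photon bounds. The explicit solution is in section \ref{sub}, and section \ref{con} summarizes.

\section{Model}\label{mod}
The benchmark of \cite{gg} has $g'\simeq0.57$ and $m_{Z'}\simeq40$ GeV. It generates a $\nu_e$--$e$ contact interaction of strength $g'^2/m_{Z'}^2\simeq17G_F$, whereas this scattering agrees with the standard model \cite{texono}. Its axial charges also forbid the electron Yukawa coupling. We therefore use a heavy $Z'$ with vector couplings,
\begin{equation}
\mathcal L_{\rm int}=g_\psi Z'_\alpha\bar\psi\gamma^\alpha\psi
+g'Z'_\alpha\sum_{l=e,\mu,\tau}z_l\left(\bar l\gamma^\alpha l+\bar\nu_{lL}\gamma^\alpha\nu_{lL}\right).
\end{equation}
The mixed anomalies vanish if $\sum_lz_l=0$, and heavy right-handed neutrinos cancel any remaining cubic anomaly. The branching ratios of $s$-channel annihilation to $l^+l^-$ are $B_l=2z_l^2/(3\sum_{l'} z_{l'}^2)$.

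For numerical work we take $z=(1,-1,0)$, which is the $L_e-L_\mu$ model of \cite{bi,duan}, with
\begin{equation}\label{bench}
m\equiv m_\psi=1.5~\text{TeV},\qquad m_{Z'}=2~\text{TeV},\qquad g'=0.25,\qquad g_\psi=0.875 .
\end{equation}
The scalar that breaks $U(1)'$ has mass $2$ TeV. Its mixing with the Higgs and the tree-level kinetic mixing are set to zero. This particle model is not new. It provides a consistent setting for the results below.

\section{Relic Density}\label{rel}
The only open two-body final states are lepton pairs. Neglecting the $Z'$ width, which is $0.5\%$ of its mass,
\begin{equation}
\sigma v=\frac{g'^2g_\psi^2}{4\pi}\,\frac{s\,(s+2m^2)}{(s-2m^2)(s-m_{Z'}^2)^2}
\simeq4.8\times10^{-26}\,(1-0.98\,v^2)~\text{cm}^3/\text{s},
\end{equation}
where $v$ is the relative velocity and $s\simeq4m^2+m^2v^2$. In the freeze-out integral $v^2$ is replaced by $3T_f/m\simeq3/25$, which gives $4.2\times10^{-26}$ cm$^3$/s. A Dirac relic needs about $4.4\times10^{-26}$ cm$^3$/s \cite{steigman}. The two agree within the $10\%$ accuracy of this estimate. Today,
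\begin{equation}\label{svee}
B_e\langle\sigma v\rangle=B_\mu\langle\sigma v\rangle=1.6\times10^{-26}~\text{cm}^3/\text{s}.
\end{equation}
The energy injection parameter at recombination is at most $\langle\sigma v\rangle/2m=1.6\times10^{-29}$ cm$^3$s$^{-1}$GeV$^{-1}$, about twenty times below the Planck limit \cite{planck}.

\section{LEP, Muon Anomaly and Direct Detection}\label{lab}
The benchmark has $g'/m_{Z'}=1.25\times10^{-4}$ GeV$^{-1}$. This is below the LEP limit of $2\times10^{-4}$ GeV$^{-1}$ \cite{freitas} and the neutrino trident limit of order $10^{-3}$ GeV$^{-1}$ \cite{trident}. The shift of the muon anomaly, $g'^2m_\mu^2/(12\pi^2m_{Z'}^2)=1.5\times10^{-12}$, is negligible. The Higgs has no new decay.

DM scatters on protons through the $Z'$--photon mixing $\chi$ induced by electron and muon loops. This mixing is largest at zero momentum transfer, so
\begin{equation}
|\chi|\le\frac{eg'}{6\pi^2}\ln\frac{m_\mu}{m_e},\qquad
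\sigma_p=\frac{m_p^2\,(e\chi g_\psi)^2}{\pi m_{Z'}^4}\lesssim2.2\times10^{-47}~\text{cm}^2 .
\end{equation}
Multiplying by $(Z/A)^2=0.17$ for xenon gives at most $4\times10^{-48}$ cm$^2$ per nucleon. The LZ limit at this mass is a few times $10^{-47}$ cm$^2$ \cite{lz}.

\section{DAMPE Excess from an Arbitrary Halo}\label{dampe}
We put the Sun at the origin and the mean magnetic field along $z$. The stationary $e^++e^-$ density obeys
\begin{equation}\label{diff}
-\partial_E(bf)-D(E)\left[\partial_z^2+\epsilon\,(\partial_x^2+\partial_y^2)\right]f=\Gamma(\mathbf x)\,N(E),\qquad0<\epsilon\le1 .
\end{equation}
Here $b$ is the loss rate, $D$ is the diffusion coefficient along the field, and $\epsilon=1$ is the isotropic case. The spectrum per annihilation $N\ge0$ vanishes above $m$ and has a finite, non-zero integral. The annihilation rate density $\Gamma=\rho^2\langle\sigma v\rangle/4m^2$ may be any non-negative distribution for which
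\begin{equation}
\F=\int\frac{\Gamma(\mathbf x)\,d^3x}{4\pi r^2},\qquad r=|\mathbf x|,
\end{equation}
is finite. Cusps, disks, multiple clumps and velocity-dependent cross sections are all included. The all-sky prompt photon flux is $F_\gamma=N_\gamma\F$, where $N_\gamma$ is the photon yield per annihilation.

We define
\begin{equation}
R^2=z^2+\frac{x^2+y^2}{\epsilon},\qquad\tau(E)=\int_E^m\frac{D}{b}\,dE',\qquad\lambda(E)=2\sqrt{\tau(E)} .
\end{equation}
We assume $\tau\to\infty$ as $E\to0$, which holds for $b\propto E^2$ and $D\propto E^\delta$ with $\delta\le1$. Let $\nu(dR)$ be the distribution of $R$ under the weight $\Gamma\,d^3x/(4\pi\epsilon R^2)$, and let $\F_0$ be its total weight. In a direction at angle $\theta$ to the field, $\epsilon R^2/r^2=\epsilon\cos^2\theta+\sin^2\theta$. Hence
\begin{equation}\label{range}
\epsilon\F_0\le\F\le\F_0 .
\end{equation}

Rescaling $x$ and $y$ by $\sqrt\epsilon$ turns eq.~\eqref{diff} into the heat equation for $bf$, with $\tau$ as time. Its standard solution \cite{atoyan} gives the spectrum at the Sun,
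\begin{equation}\label{sol}
b(E)f(E)=\int_E^mdE'\,N(E')\int\nu(dR)\,K\big(R,\tau(E)-\tau(E')\big),\qquad
K(R,t)=\frac{4\pi R^2e^{-R^2/4t}}{(4\pi t)^{3/2}} .
\end{equation}
We need two elementary integrals,
\begin{equation}\label{ints}
\int_0^\infty e^{-k^2t}K\,dt=R\,e^{-kR},\qquad\int_0^\tau K\,dt=R\erfc\frac{R}{2\sqrt\tau}.
\end{equation}

Now consider the following transform, which contains no reference to the halo:
\begin{equation}\label{H}
H(k)=\frac{\int_0^mD(E)f(E)\,e^{-k^2\tau(E)}\,dE}{\int_0^mN(E)\,e^{-k^2\tau(E)}\,dE},\qquad k>0 .
\end{equation}
Since $Df\,|dE|=bf\,|d\tau|$, the numerator is the Laplace transform of eq.~\eqref{sol}. That equation is a convolution in $\tau$, so the injection spectrum cancels in the ratio. We obtain
\begin{equation}\label{sum}
H(k)=\int R\,e^{-kR}\,\nu(dR),\qquad\int_0^\infty H(k)\,dk=\F_0 .
\end{equation}
All integrands are non-negative, which justifies the exchanges of integrals. In particular $H$ is completely monotone: $(-1)^nH^{(n)}\ge0$ for all $n\ge0$.

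Conversely, let $f\ge0$ be any spectrum on $(0,m)$ whose $H$ is completely monotone and integrable. Bernstein's theorem \cite{widder} states that a completely monotone function on $(0,\infty)$ equals $\int e^{-kR}\mu(dR)$ for a unique non-negative measure $\mu$ on $[0,\infty)$. Integrability excludes an atom at $R=0$ and makes $\nu=\mu/R$ a finite measure. We place sources with this $\nu$ along one ray. They have the transform $H$, so by uniqueness of the Laplace transform they produce $f$. As the ray turns from $\theta=0$ to $\pi/2$, $\F$ takes every value in eq.~\eqref{range}. This proves our first result.

\medskip
\noindent\textbf{A)} \emph{A spectrum $f$ and a finite flux $\F$ arise from some DM distribution if and only if $H$ is completely monotone and}
\begin{equation}\label{A}
\epsilon\int_0^\infty H\,dk\;\le\;\F\;\le\;\int_0^\infty H\,dk .
\end{equation}

For isotropic diffusion the two limits coincide. The local electron spectrum then fixes the all-sky prompt photon flux, in any annihilation channel. Reshaping the halo at fixed $f$ can only move those photons across the sky. For a line, $N=2B_e\,\delta(E-m)$, the sum rule is
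\begin{equation}
2B_e\F=\sqrt\pi\int_0^m\frac{D(E)f(E)}{\lambda(E)}\,dE\qquad(\epsilon=1).
\end{equation}

\section{Constraints from Fermi-LAT}\label{fermi}
In practice a signal is seen in only one or two bins. For a threshold $E_1$ we write $\lambda_1=\lambda(E_1)$, $N_1=\int_{E_1}^mN\,dE$ and $W_1=\int_{E_1}^mDf\,dE$. Eqs.~\eqref{sol} and \eqref{ints} give
\begin{equation}\label{W}
W_1=\int_{E_1}^mdE'\,N(E')\int\nu(dR)\,R\erfc\frac{R}{\lambda'},\qquad
\lambda'=2\sqrt{\tau(E_1)-\tau(E')}\le\lambda_1 .
\end{equation}
The function $x\erfc x$ is log-concave, and its only maximum is $\kappa=0.2404$ at $x_0=0.5316$. Thus $W_1\le\kappa\lambda_1N_1\F_0$. With eq.~\eqref{range} we reach the second result.

\medskip
\noindent\textbf{B)} \emph{Every DM distribution and every injection spectrum satisfy}
\begin{equation}\label{B}
N_1\F\ge\frac{\epsilon\,W_1}{\kappa\lambda_1}.
\end{equation}
\emph{Equality holds for a line injected on the $z$ axis at distance $x_0\lambda_1$.}
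\medskip

Absorbing Galactic boundaries only lower $W_1$, so they leave the bound valid. It also extends to random inverse-Compton losses \cite{john}, provided these do not depend on position. For a given energy history the displacement is still Gaussian, with $\tau=\int D\,dt$. Eq.~\eqref{W} then holds history by history. By Jensen's inequality, $\lambda_1$ in eq.~\eqref{B} may be replaced by $2\sqrt{D(m)\bar T}$, where $\bar T$ is the mean time spent above $E_1$ by the particles injected above it.

A narrower peak requires more photons. Take a line and a second threshold $E_2<E_1$. Then $W_i=2B_e\int g_i\,d\nu$, where $g_i(R)=R\erfc(R/\lambda_i)$ and $\lambda_2>\lambda_1$. Log-concavity of $\erfc$ implies $(g_2/g_1)'>0$, so $w=g_1g_2'-g_2g_1'$ is positive. Fix $0<R_*\le x_0\lambda_1$ and set $a=g_2'/w>0$ and $c=g_1'/w\ge0$, both evaluated at $R_*$. The function
\begin{equation}
h(R)=\frac{1-a\,g_1(R)+c\,g_2(R)}{R}
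\end{equation}
has a double zero at $R_*$ and vanishes at infinity. By Rolle's theorem, $h'$ has a second zero beyond $R_*$. With $u=R^2$,
\begin{equation}
-e^{u/\lambda_1^2}\,h'(R)=\frac{e^{u/\lambda_1^2}}{u}+\frac{2c}{\sqrt\pi\lambda_2}\,e^{u(\lambda_1^{-2}-\lambda_2^{-2})}-\frac{2a}{\sqrt\pi\lambda_1}
\end{equation}
is strictly convex in $u$. It is therefore negative between these two zeros and positive outside them. So $h$ falls to zero at $R_*$, rises, and falls to zero again at infinity, which shows $h\ge0$. Integrating $Rh$ against $\nu$ gives $2B_e\F_0\ge aW_1-cW_2$. Since $ag_1-cg_2=1$ at $R_*$, we have the third result.

\medskip
\noindent\textbf{C)} \emph{If a line signal has $W_2/W_1\le g_2(R_*)/g_1(R_*)$ with $R_*\le x_0\lambda_1$, then}
\begin{equation}\label{C}
2B_e\F\ge\frac{\epsilon\,W_1}{R_*\erfc(R_*/\lambda_1)} .
\end{equation}
\emph{Equality holds for a point source on the $z$ axis at distance $R_*$.}
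\medskip

\noindent Extremal arguments of this kind are standard in moment problems, and have been applied to the DM velocity distribution in direct detection \cite{gondolo}.

The electron dipole is bounded in the same way. To obtain the diffusive current at the Sun, we multiply the kernel in eq.~\eqref{sol} by $-D\mathbf x/2t$. Since $\int_0^\infty K\,dt/2t=1/R$ and $r\le R$, the current $\mathbf J$ carried above $E_1$ satisfies $|\mathbf J|\le N_1\F_0$. If $I$ is the total measured intensity in the band, the DM contribution to the dipole is
\begin{equation}\label{dip}
\Delta=\frac{3|\mathbf J|}{4\pi I}\le\frac{3N_1\F}{4\pi\epsilon I}.
\end{equation}
This extends the dipole--photon relation of \cite{profumo} to all halos, and it depends on neither $D$ nor $b$.

We now insert the data. DAMPE measures $(4.99\pm0.56)\times10^{-8}$ m$^{-2}$s$^{-1}$sr$^{-1}$GeV$^{-1}$ between $E_1=1318.3$ GeV and $1513.6$ GeV. Its broken power-law fit gives $3.16\times10^{-8}$ there \cite{dampe}. The difference corresponds to a number density
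\begin{equation}\label{n}
n=(1.5\pm0.5)\times10^{-19}~\text{cm}^{-3}.
\end{equation}
We keep the parameters of \cite{gg}, namely $m=1.5$ TeV, $b=10^{-16}(E/\text{GeV})^2$ GeV/s and $D=11\,(E/\text{GeV})^{0.7}$ pc$^2$/kyr. They give
\begin{equation}
D(E_1)=5.07\times10^{29}~\text{cm}^2/\text{s},\qquad D(m)=5.55\times10^{29}~\text{cm}^2/\text{s},\qquad\lambda_1=452~\text{pc}.
\end{equation}
Using $W_1\ge D(E_1)\,n$ and the central value of $n$, eq.~\eqref{B} becomes $N_1\F\ge2.26\times10^{-10}\epsilon$ cm$^{-2}$s$^{-1}$. With the yields in appendix \ref{yield},
\begin{equation}\label{floor}
F_\gamma(>50~\text{GeV})\ge\epsilon\times
\begin{cases}
4.2\times10^{-11}~\text{cm}^{-2}\text{s}^{-1}&\text{for any charges }z_l,\\
6.8\times10^{-11}~\text{cm}^{-2}\text{s}^{-1}&\text{for }L_e-L_\mu .
\end{cases}
\end{equation}
These values scale as $n\sqrt{Db}$. For the next bin, $E_2=1148.2$ GeV and $\lambda_2=658$ pc. Requiring $W_2\le1.05\,W_1$ for a line gives $R_*=56$ pc, and eq.~\eqref{C} then raises the bound by a factor $2.3$.

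The Fermi-LAT catalogue above $50$ GeV reaches fluxes of about $10^{-11}$ cm$^{-2}$s$^{-1}$ \cite{2fhl}. With isotropic diffusion, a point-like origin of the peak is at least four times brighter than this, whatever its distance, inner structure or cross section. In the $L_e-L_\mu$ model it can fall below that level only if $\epsilon\lesssim0.15$. Eq.~\eqref{floor} does not exclude very extended sources, whose photons can hide in the diffuse background.

\section{A Subhalo on the Local Field Line}\label{sub}
The equality cases above show that the faintest sources are compact and lie on the field line through the Sun. We take $\epsilon=0.01$, a ratio considered in Galactic transport models \cite{cerri}, and place an NFW subhalo on the $z$ axis at $d=100$ pc. At distance $\xi$ from its centre,
\begin{equation}
\rho=\frac{\rho_s}{(\xi/r_s)(1+\xi/r_s)^2}\quad(\xi\le3r_s),\qquad\rho_s=110~\text{GeV/cm}^3,\qquad r_s=10~\text{pc}.
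\end{equation}
The density $\rho_s$ is that of \cite{gg}, and $r_s$ is ten times smaller. The mass is $4\pi\rho_sr_s^3(\ln4-\frac34)=2.3\times10^4M_\odot$, a thousandth of theirs at equal $\xi/r_s$.

With eq.~\eqref{svee}, the rate of annihilation to $e^+e^-$ and the $\rho^2$-weighted size are
\begin{equation}
S=\frac{B_e\langle\sigma v\rangle}{4m^2}\,\frac{4\pi}{3}\rho_s^2r_s^3\,\frac{63}{64}=2.6\times10^{30}~\text{s}^{-1},\qquad
\langle\xi^2\rangle=\frac37r_s^2 .
\end{equation}
For the electron line, eq.~\eqref{W} reads
\begin{equation}
W_1=\frac{S}{2\pi\epsilon}\,\langle\phi(R)\rangle,\qquad\phi(R)=\frac{\erfc(R/\lambda_1)}{R}.
\end{equation}
We bound this average from both sides. By eq.~\eqref{ints}, $\phi$ is a positive superposition of functions $e^{-R^2/4t}$, so it is convex in $R^2$. Moreover $\langle R^2\rangle=d^2+\frac13(1+2/\epsilon)\langle\xi^2\rangle=(113.5~\text{pc})^2$. Jensen's inequality gives $\langle\phi\rangle\ge6.36\times10^{-3}$ pc$^{-1}$.

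For the upper bound we use $\phi(R)\le\phi(z)$. Inside the subhalo $z\ge70$ pc, and there $\phi''(z)\le2/z^3+4/(\sqrt\pi\lambda_1^3)<5.9\times10^{-6}$ pc$^{-3}$. Taylor's theorem about $z=d$, with $\langle(z-d)^2\rangle=r_s^2/7$, gives $\langle\phi\rangle\le7.59\times10^{-3}$ pc$^{-1}$.

Since $W_1/D(m)\le n\le W_1/D(E_1)$, the line contributes between $1.54$ and $2.02$ in units of $10^{-19}$ cm$^{-3}$. The QED tail and muon decays multiply these limits by $0.78$ and $0.92$ respectively (appendix \ref{yield}). Hence
\begin{equation}
1.2\times10^{-19}~\text{cm}^{-3}\lesssim n\lesssim1.9\times10^{-19}~\text{cm}^{-3},
\end{equation}
in agreement with eq.~\eqref{n}.

The line is narrow. From $(g_2-g_1)/R^2\le\frac{2}{\sqrt\pi}(\lambda_1^{-1}-\lambda_2^{-1})=7.8\times10^{-4}$ pc$^{-1}$ we get $W_2\le1.13\,W_1$. The line adds at most $0.32\times10^{-8}$ m$^{-2}$s$^{-1}$sr$^{-1}$GeV$^{-1}$ to the next lower bin. The DAMPE background fit is already $1.9\sigma$ above that point, and the line raises this to $2.4\sigma$. It thus meets the $3\sigma$ line-width criterion of \cite{coogan}, which is also applied to the pure line. The QED tail and muon decays add further flux to that bin and should be included in a full spectral fit.

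The subhalo has $B_e\F\simeq S/4\pi d^2=2.2\times10^{-12}$ cm$^{-2}$s$^{-1}$, so
\begin{equation}
F_\gamma(>50~\text{GeV})=1.3\times10^{-12}~\text{cm}^{-2}\text{s}^{-1}.
\end{equation}
This is about one photon in an exposure of $10^{12}$ cm$^2$s, comparable to the whole LAT mission. It is twice the minimum in eq.~\eqref{floor}, and thirty times below the minimum for isotropic diffusion with any halo and any charges.

Between $562$ GeV and $2$ TeV, the DAMPE data give $I>1.7\times10^{-8}$ cm$^{-2}$s$^{-1}$sr$^{-1}$. With $N_1\le4B_e$, eq.~\eqref{dip} yields $\Delta\le1.3\times10^{-2}$. The LAT limit in this band is $2.3\times10^{-2}$ \cite{aniso,coogan}.

Finally we check the local dynamics. The subhalo of \cite{gg}, at $170$ pc, has density $0.23M_\odot$/pc$^3$ at the Sun. This exceeds the measured total of $0.097\pm0.013\,M_\odot$/pc$^3$ \cite{mckee}. It also accelerates the Sun by $6.4\times10^{-11}$ m/s$^2$, four times the uncertainty of the Gaia measurement \cite{gaia}. Our subhalo does not reach the Sun, and it accelerates it by only $3\times10^{-13}$ m/s$^2$.

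The solution has a cost. The subhalo must be dense and must lie within about $\sqrt\epsilon\simeq6^\circ$ of the field direction, and we do not claim that this is likely. We also assume that the field direction is uniform over a few hundred parsecs. The comparison with isotropic diffusion is made at fixed $D_\parallel$. At fixed $D_\perp$, the bound \eqref{floor} falls as $\sqrt\epsilon$ instead of $\epsilon$.

\section{Conclusion}\label{con}
We have removed the choice of halo profile from the leptophilic $Z'$ explanation of an electron-positron peak. For stationary sources and uniform diffusion, eq.~\eqref{A} together with complete monotonicity describes all attainable electron spectra and prompt photon fluxes. Eqs.~\eqref{B} and \eqref{C} are the optimal bounds from one and two energy bins.

For the DAMPE peak and isotropic diffusion, every halo gives at least $4\times10^{-11}$ photons cm$^{-2}$s$^{-1}$ above $50$ GeV. Field-aligned diffusion lowers this minimum by exactly the factor $D_\perp/D_\parallel$. We realized most of that gain with thermal Dirac DM in a $2\times10^4M_\odot$ subhalo, which is invisible to Fermi-LAT and leaves the local DM density unchanged. If a peak is confirmed, its dipole and its photon flux will test this possibility, because by eq.~\eqref{dip} they bound $D_\perp/D_\parallel$ from above with no other propagation input.

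\appendix
\section{Photon and Electron Yields}\label{yield}
We work at leading order in QED for photons and neglect electroweak radiation. Diffuse inverse-Compton emission is not counted in $F_\gamma$. With $x=E/m$ and $L_l=\ln(4m^2/m_l^2)$, final-state radiation gives (see e.g.\ \cite{coogan})
\begin{equation}
\frac{dN_\gamma}{dx}=\frac\alpha\pi\,\frac{1+(1-x)^2}{x}\left[L_l-1+\ln(1-x)\right].
\end{equation}
The integral over $x>1/30$ is $\frac\alpha\pi[5.37(L_l-1)-2.0]$. For $L_e=31.2$, $L_\mu=20.5$ and $L_\tau=14.9$ it equals $0.372$, $0.239$ and $0.17$. Lepton decays only add photons.

An unpolarized muon yields an electron with $x>1-y$ with probability $y^2+(y^3-y^4)/3$. At $E_1$ we have $y=0.121$, and this probability is below $0.016$. It is smaller for a tau. Therefore $N_1\le2B_e+0.032(B_\mu+B_\tau)$. It follows that $N_\gamma/N_1\ge0.186$ for any charges, and $N_\gamma/N_1\ge0.30$ for $L_e-L_\mu$. This gives eq.~\eqref{floor}.

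The electron structure function \cite{kuraev} gives the fraction of primary electrons above $x$,
\begin{equation}
P(x)=\left(1+\tfrac34\eta\right)(1-x)^\eta-\tfrac14\eta\,(1-x)(3+x),\qquad\eta=\frac\alpha\pi(L_e-1)=0.070 .
\end{equation}
At $E_1$, $P=0.90$, and adding muon decays gives the upper factor $0.92$ in section \ref{sub}. For the lower factor we keep only $x>0.97$, where $P=0.82$ and $\lambda'\ge396$ pc. Repeating the Jensen bound gives $0.82\,\erfc(113.5/396)/\erfc(113.5/452)\simeq0.78$.

\begin{thebibliography}{99}
\bibitem{dampe} DAMPE Collaboration, Nature 552 (2017) 63, arXiv:1711.10981.
\bibitem{fowlie} A.~Fowlie, arXiv:1712.05089.
\bibitem{calet} CALET Collaboration, Phys.\ Rev.\ Lett.\ 120 (2018) 261102.
\bibitem{hess} H.E.S.S.\ Collaboration, arXiv:2411.08189.
\bibitem{yuan} Q.~Yuan et al., arXiv:1711.10989.
\bibitem{gg} K.~Ghorbani and P.~H.~Ghorbani, arXiv:1712.01239.
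\bibitem{duan} G.~H.~Duan, X.-G.~He, L.~Wu and J.~M.~Yang, arXiv:1711.11563.
\bibitem{chan} M.~H.~Chan and C.~M.~Lee, arXiv:1904.12418.
\bibitem{ghosh} T.~Ghosh, J.~Kumar, D.~Marfatia and P.~Sandick, arXiv:1804.05792.
\bibitem{belotsky} K.~Belotsky et al., arXiv:1904.02456.
\bibitem{coogan} A.~Coogan, B.~V.~Lehmann and S.~Profumo, arXiv:1903.07177.
\bibitem{profumo} S.~Profumo, arXiv:1405.4884.
\bibitem{hamaguchi} K.~Hamaguchi, K.~Nakaji and E.~Nakamura, arXiv:0905.1574.
\bibitem{recon} \emph{Reconstruction of the dark matter density profile from cosmic positron anomaly data}, arXiv:2512.15741.
\bibitem{giacinti} G.~Giacinti, M.~Kachelrie\ss\ and D.~V.~Semikoz, arXiv:1710.08205.
\bibitem{harding} J.~P.~Harding, arXiv:1307.6537.
\bibitem{texono} TEXONO Collaboration, arXiv:0911.1597.
\bibitem{bi} X.-J.~Bi, X.-G.~He and Q.~Yuan, arXiv:0903.0122.
\bibitem{steigman} G.~Steigman, B.~Dasgupta and J.~F.~Beacom, arXiv:1204.3622.
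\bibitem{planck} Planck Collaboration, arXiv:1807.06209.
\bibitem{freitas} A.~Freitas and S.~Westhoff, arXiv:1408.1959.
\bibitem{trident} W.~Altmannshofer, S.~Gori, M.~Pospelov and I.~Yavin, arXiv:1406.2332.
\bibitem{lz} LZ Collaboration, arXiv:2410.17036.
\bibitem{atoyan} A.~M.~Atoyan, F.~A.~Aharonian and H.~J.~V\"olk, Phys.\ Rev.\ D 52 (1995) 3265.
\bibitem{widder} D.~V.~Widder, \emph{The Laplace Transform}, Princeton (1941), chapter IV.
\bibitem{john} I.~John and T.~Linden, arXiv:2304.07317.
\bibitem{gondolo} P.~Gondolo and S.~Scopel, arXiv:1703.08942.
\bibitem{2fhl} M.~Ackermann et al., Astrophys.\ J.\ Suppl.\ 222 (2016) 5.
\bibitem{cerri} S.~S.~Cerri et al., arXiv:1707.07694.
\bibitem{aniso} Fermi-LAT Collaboration, arXiv:1703.01073.
\bibitem{mckee} C.~F.~McKee, A.~Parravano and D.~J.~Hollenbach, arXiv:1509.05334.
\bibitem{gaia} Gaia Collaboration, arXiv:2012.02036.
\bibitem{kuraev} E.~A.~Kuraev and V.~S.~Fadin, Sov.\ J.\ Nucl.\ Phys.\ 41 (1985) 466.
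\end{thebibliography}

\end{document}
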